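\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bhm}{\mathfrak{m}}
\newcommand{\bha}{\mathbf{a}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\sx}{\mathsf{x}}
\newcommand{\sfG}{\mathsf{G}}
\newcommand{\pa}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\epsilon}
\newcommand{\wh}{\widehat}
\newcommand{\omC}{\omega_{\mathrm{C}}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
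\newcommand{\pfstep}[1]{\smallskip\noindent$\bullet$\ \textit{#1}}

\begin{document}

\title[Linear stability of Kerr via conservation laws]{Linear stability of slowly rotating Kerr black holes via conservation laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of H\"afner, Hintz and Vasy that linearized perturbations of a slowly rotating Kerr black hole, with initial data of size $r^{-1-\alpha}$, decay at the rate $t^{-1-\alpha+}$ to a linearized Kerr metric plus a pure gauge term. The inputs are the Regge--Wheeler--Zerilli reduction on the Schwarzschild spacetime and the general Fredholm estimates for wave operators. We adjoin the gauge condition and seven conserved charges to the gauge-fixed equation. The resulting overdetermined system obeys a uniform low energy estimate, so that no constraint damping, dual states or resolvent expansions are needed. For suitable initial lapse and shift, the full decay rate holds in the unmodified harmonic gauge, with the pure gauge term in an explicit $4$-dimensional space.
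\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
\label{SI}

The Kerr metrics $g_b$, with $b=(\bhm,\bha)\in\R\times\R^3$, are stationary solutions of $\Ric(g)=0$. Fix $b_0=(\bhm_0,0)$ and $0<r_0<2\bhm_0$. As in \cite{HHV21}, we realize the $g_b$ with $b$ near $b_0$ as a smooth family of metrics of signature $(+,-,-,-)$ on
\[
  M=\R_\ft\times X,\qquad X=\{x\in\R^3\colon r=|x|\geq r_0\}.
\]
The coordinates are regular across the future event horizon and agree with Boyer--Lindquist coordinates for $r\geq4\bhm_0$, and $d\ft$ is timelike. We measure decay using the retarded time
\[
  t_*=\ft-y,\qquad y=r+2\bhm\log(r/r_0).
\]

We consider the linearized Einstein equation
\begin{equation}
\label{EqIEin}
  D_{g_b}\Ric(h)=0
\end{equation}
in $\ft\geq0$. Its initial data are the linearizations $\dot\gamma,\dot k$ of the induced metric and second fundamental form of $\Sigma_0=\ft^{-1}(0)$. Among its solutions are the Lie derivatives $\cL_Vg_b$ and the linearized Kerr metrics $\dot g_b(\dot b)=\frac{d}{ds}g_{b+s\dot b}|_{s=0}$.

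\begin{thm}
\label{ThmI}
For all $b$ in a neighborhood of $b_0$ and all $\alpha\in(0,1)$, the following holds. Let $\dot\gamma,\dot k$ be smooth solutions of the linearized constraint equations with
\[
  |(r\pa_x)^j\dot\gamma|\lesssim r^{-1-\alpha},\qquad |(r\pa_x)^j\dot k|\lesssim r^{-2-\alpha},\qquad |j|\leq8.
\]
\begin{enumerate}
\item Every solution $h$ of \eqref{EqIEin} with these data has the form
\begin{equation}
\label{EqIDec}
  h=\dot g_b(\dot b)+\cL_Vg_b+\tilde h,\qquad
  |\tilde h|\leq C_\eta\,t_*^{-1}(t_*+r)^{-\alpha+\eta}\quad(t_*\geq1,\ \eta>0),
\end{equation}
where $\dot b=(0,\dot\bha)$. In particular, $|\tilde h|\lesssim\ft^{-1-\alpha+\eta}$ for bounded $r$.
\item There is a solution $h$ with these data which satisfies the harmonic gauge condition $\nabla^\mu(h_{\mu\nu}-\frac12g_{\mu\nu}\tr h)=0$, and for which \eqref{EqIDec} holds with the gauge-fixed version $\dot g'_b(\dot b)$ in place of $\dot g_b(\dot b)$ and with $V$ in a $4$-dimensional space depending only on $b$.
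\end{enumerate}
\end{thm}

The space in (2) is spanned by the gradients of the harmonic coordinates \eqref{EqHarm}. The tensor $\dot g'_b(\dot b)$, defined in \eqref{EqKerrGauged}, differs from $\dot g_b(\dot b)$ by a Lie derivative, depends linearly on $\dot b$, and is a polynomial of degree at most one in $t_*$.

Theorem~\ref{ThmI} contains \cite[Theorem~1.1]{HHV21}, where the space has dimension $7$, and the global pointwise bound stated after it. That paper has a correction \cite{HHV24}. In the later formulation \cite{HHV25}, the solution in a fixed gauge contains a further pure gauge term of size $t_*^{-\alpha+}$, which is removed by admitting a gauge source term. We meet the same term. We remove it instead by choosing the linearized lapse and shift at $\Sigma_0$, which affects neither the gauge condition nor $(\dot\gamma,\dot k)$.

\subsection{Ingredients of the proof}

Apart from basic facts on wave equations, we quote two results. Theorem~\ref{ThmFred} collects the general Fredholm and high energy estimates for tensor wave operators; it says nothing about the existence of modes of bounded frequency. Theorem~\ref{ThmRWZ} is the classical reduction of field equations on the Schwarzschild spacetime to scalar equations. Both are also inputs of \cite{HHV21}. Mode stability, the low energy analysis and the decay estimates are proved here.

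The main difficulty is the zero frequency behavior of the gauge-fixed operator $L$, which has stationary, linearly growing and quadratically growing solutions. In \cite{HHV21,HHV25}, one modifies $L$ by constraint damping and proves mode stability for the modified operator. One then determines its generalized zero modes and their duals, and the singular part of its resolvent. Our argument replaces these steps by three observations.
\begin{enumerate}
\item We know more about $h$ than $Lh=0$. It satisfies the gauge condition, and its linearized mass, momentum and angular momentum vanish once a linearized Kerr metric is subtracted. We keep all of these as equations. The only zero modes left are four explicit stationary pure gauge solutions (Proposition~\ref{PropZero}).
\item An a priori estimate for an overdetermined system requires only injectivity, which we check on the Schwarzschild spacetime. A single compactness argument then gives both mode stability for small $\bha$ and a uniform low energy estimate (Proposition~\ref{PropR}). Differentiating the system in the frequency gives decay.
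\item The coefficients of the four zero modes converge at the rate $t_*^{-\alpha+}$. They describe a drift of the black hole relative to the coordinates, and a spherical gauge wave given by d'Alembert's formula cancels it (\S\ref{SsPf2}).
\end{enumerate}

\subsection{Related work}

Linear stability of the Schwarzschild metric is due to Dafermos--Holzegel--Rodnianski \cite{DHR}; see also \cite{HKW}. Andersson--B\"ackdahl--Blue--Ma \cite{ABBM} treat Kerr black holes and rapidly decaying data using the Teukolsky equation. The full subextremal range is covered by \cite{HHV25}, based on the mode analysis of Andersson--H\"afner--Whiting \cite{AHW}. For nonlinear stability, see \cite{KS,Hi26,Sz}. Unlike \cite{HHV21,HHV25}, we do not study solutions of the gauge-fixed equation which violate the constraints.

The spectral approach and the perturbation off the Schwarzschild metric are taken from \cite{HHV21}, as is the use of conormal regularity in the frequency (see also \cite{Hi22}). Our augmented operator is an overdetermined Grushin problem \cite{SZ}; augmented operators were used for Kerr black holes by Hintz \cite{Hi24b}. The charges are those of Abbott--Deser \cite{AD}. They and the horizon charge of Lemma~\ref{LemmaHor} take the place of the pairings with dual states in \cite{HHV21}. The reduction of 1-form modes to Maxwell fields is as in \cite{AHW}.

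\subsection{Outline of the paper}

We fix notation in \S\ref{SK} and recall the general estimates in \S\ref{SOp}. The conservation laws are derived in \S\ref{SC}. We study modes on the Schwarzschild spacetime in \S\ref{SMS} and pass to Kerr metrics in \S\ref{SR}. Decay for forced equations is shown in \S\ref{SD}, and Theorem~\ref{ThmI} is proved in \S\ref{SPf}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Function spaces and the Kerr family}
\label{SK}

Tensors are identified with their components in the frame $d\ft,dx^i$. We write $u\in\cA^p$ if $u$ is smooth on $X$ and $|(r\pa_x)^ju|\lesssim r^{-p}$ for all $j$, and call $u$ \emph{conormal} if this holds for some $p\in\R$. The class $\cD^m$ consists of the operators $\sum_{|j|\leq m}a_j(r\pa_x)^j$ with $a_j\in\cA^0$. Let $H^s_\beta$ be the space with norm
\[
  \|u\|_{s,\beta}^2=\sum_{|j|\leq s}\int_X|r^\beta(r\pa_x)^ju|^2\,\frac{dx}{r^3}.
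\]
In the notation of \cite{HHV21}, this is $\bar H_{\mathrm b}^{s,\beta-3/2}$. We have $H^2_\beta\subset r^{-\beta}L^\infty$, and $\cA^p\subset H^s_\beta$ for $p>\beta$. The inclusion $H^s_\beta\subset H^{s-1}_{\beta-1}$ is compact. Given a frequency $\sigma$, we also use the norm $|u|_{s,\beta}=\sum_{j\leq s}\la\sigma\ra^{s-j}\|u\|_{j,\beta}$.

Write $g=g_b$. The Boyer--Lindquist form of the metric gives
\begin{equation}
\label{EqKAsy}
  g\in d\ft^2-dx^2-\frac{2\bhm}{r}(d\ft^2+dr^2)+\cA^2,\qquad \dot g_b(0,\dot\bha)\in\cA^2.
\end{equation}
The boundary $r=r_0$ is spacelike and lies inside the black hole, so forward problems need no boundary conditions. We abbreviate $\pa_t=\pa_\ft=\pa_{t_*}$. A stationary operator $P$ is written in the coordinates $(t_*,x)$ as
\[
  P=P_0+P_1\pa_t+P_2\pa_t^2,\qquad \wh P(\sigma)=P_0+\tau P_1+\tau^2P_2,\qquad\tau:=-i\sigma,
\]
and $\hat f(\sigma)=\int e^{i\sigma t_*}f\,dt_*$. The bracket $\la\cdot,\cdot\ra$ is the integral over $X$ of the pointwise $g$-inner product, with respect to the density whose product with $|dt_*|$ is the volume density of $g$.

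Let $\Delta_b=r^2-2\bhm r+|\bha|^2=(r-r_+)(r-r_-)$, where $r_-<r_0<r_+$. Let $(t_0,r,\vartheta)$ be ingoing Kerr coordinates, with $\vartheta\in\mathbb S^2\subset\R^3$ normalized so that $\vartheta-x/r\to0$ as $r\to\infty$. The Cook--Scheel coordinates \cite{CS}
\begin{equation}
\label{EqHarm}
  \sx^0=t_0-r-2\bhm\log(r-r_-),\qquad(\sx^1,\sx^2,\sx^3)=(r-\bhm)\vartheta+\bha\times\vartheta
\end{equation}
are smooth on $M$ and solve the scalar wave equation. Indeed, on these functions the wave operator acts as a multiple of $\pa_r\Delta_b\pa_r+2|\bha|\pa_r\pa_\varphi+\Delta_{\mathbb S^2}+2r\pa_{t_0}$, where $\pa_\varphi$ is the rotation about $\bha$. Up to constants, $\sx^0-\ft$ and $\sx^i-x^i$ are smooth functions of $(r^{-1},x/r)$, so $\nabla d\sx^\mu\in\cA^2$. We also need the Coulomb potential (cf.\ \cite{Wa})
\[
  \omC=d\sx^0-\pa_t^\flat.
\]
It is $r^{-1}$ times a smooth function of $(r^{-1},x/r)$. All of these objects depend continuously on $b$.

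%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The gauge-fixed Einstein operator}
\label{SOp}

Let $\delta$ be the negative divergence, $\sfG h=h-\frac12g\tr h$, and $\Box=-\tr\nabla^2$. Put
\[
  K\omega=\tfrac12\cL_{\omega^\sharp}g,\qquad B=\delta\sfG,\qquad R=2D_g\Ric,\qquad L=R+2KB,\qquad W=2BK.
\]
The harmonic gauge condition is $Bh=0$. The operator $L$ is $\Box$ plus a curvature term, and $W=\Box=d\delta+\delta d$ on 1-forms. The operator $\sfG R$ is formally self-adjoint, and
\begin{equation}
\label{EqComplex}
  RK=0,\qquad BR=0,\qquad BL=WB.
\end{equation}
Note that $Wd\sx^\mu=0$, $W\omC=0$ and $K\omC=Kd\sx^0$.

By \eqref{EqKAsy}, we have $K_0,B_0\in r^{-1}\cD^1$, $K_1=dt_*\otimes_s(\cdot)$ and $B_1\in\cD^0$. Since $(1-\frac{2\bhm}{r})\pa_ry=1+O(r^{-2})$, both $P=L$ and $P=W$ satisfy
\begin{equation}
\label{EqStruct}
  P_0\in\Delta+r^{-3}\cD^2,\qquad P_1\in-2r^{-1}(r\pa_r+1)+r^{-3}\cD^1+r^{-2}\cD^0,\qquad P_2\in r^{-2}\cD^0.
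\end{equation}
Here $\Delta=\sum\pa_{x^i}^2$, and all coefficients are smooth in $(r^{-1},x/r)$.

\subsection{Estimates for the spectral family}

The next statement is quoted from the general theory of \cite{Va13,Va21a,Va21b,WZ,Dy,Hi17}. The same combination of results is used in \cite[\S4]{HHV21} and \cite{HHV25}.

\begin{thm}
\label{ThmFred}
Let $P=L$ or $W$, with $b$ near $b_0$. Let $s\geq3$ be an integer, $\beta\in(0,1)$, $C>1$, and $0\leq\Im\sigma\leq C$. The estimates below hold for $u\in H^s_\beta$, uniformly in $b$ and $\sigma$.
\begin{enumerate}
\item For $|\sigma|\leq C$,
\[
  \|u\|_{s,\beta}\lesssim\|\wh P(\sigma)u\|_{s-1,\beta+2}+\|u\|_{s-1,\beta-1}.
\]
For $C^{-1}\leq|\sigma|\leq C$, one may use $\|\wh P(\sigma)u\|_{s,\beta+1}$ as the first term on the right.
\item For large $|\Re\sigma|$, we have $|u|_{s,\beta}\lesssim|\wh P(\sigma)u|_{s,\beta+1}$.
\item For $\sigma\neq0$, the map $\wh P(\sigma)\colon\{u\in H^s_\beta\colon\wh P(\sigma)u\in H^s_{\beta+1}\}\to H^s_{\beta+1}$ is Fredholm of index $0$.
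\item If $u\in H^3_\beta$ and $\wh P(\sigma)u\in\cA^3$, then $u\in\cA^p$ for all $p<1$.
\end{enumerate}
\end{thm}

Let us check the hypotheses of the references, which concern three regions.

\emph{Infinity.} The estimates of \cite{Va21a}, and those of \cite[Theorem~2.5, Remark~1.2, \S5]{Va21b} near $\sigma=0$, apply to operators of the form \eqref{EqStruct}. The model operators are those of the scalar Euclidean problem. With $\ell=\beta-\frac32$, the required inequalities are $-\frac32<\ell<-\frac12$ and $s+\ell>-\frac12$, which hold.

\emph{The horizon.} The radial point estimate of \cite{Va13} requires $s>\frac12$ for scalars. On tensors there is an additional subprincipal term, the action of the covariant derivative of the Killing generator of the horizon. Its eigenvalues on tensors of rank $j$ have real part at most $j$ times the surface gravity in absolute value. The threshold is thus at most $\frac12+j<3$.

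\emph{The trapped set.} It is normally hyperbolic \cite{WZ}. The smallness of the skew-adjoint subprincipal part required in \cite{Dy} holds for the tensor wave operator with respect to a suitable inner product \cite{Hi17}; see \cite{Hi24a} for Kerr metrics.

In (4), these estimates give $u\in\cA^\beta$, and the better weight follows from \eqref{EqStruct}. For $\sigma=0$ one inverts $\Delta$ in $\Delta u\in\cA^3$. For $\sigma\neq0$ one integrates $(r\pa_r+1)u\in\cA^{1+\beta}$.

\subsection{Energy estimates}

The coefficients of $L$ and $W$ are bounded with all derivatives. The energy norm of a solution on the level sets of $\ft$ therefore grows at most like $e^{(C_0-1)\ft}$, for a constant $C_0>1$ which is independent of $b$ and which we now fix.

Let $\Omega=\{0\leq\ft\leq r/4\}$. For smooth $u$, we write $u=O_n(r^{-p})$ if $\lambda^pu(\lambda\ft,\lambda x)$ is bounded in $H^n(\{0\leq\ft\leq r/4,\ 1\leq r\leq2\})$ as $\lambda\to\infty$. Under this scaling, $\lambda^2P$ converges smoothly to the flat wave operator. Local energy estimates thus give the following.

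\begin{lemma}
\label{LemmaWedge}
Suppose $Pu=O_n(r^{-p-2})$. Suppose that at $\Sigma_0$, we have $u=O(r^{-p})$ with $n+1$ derivatives along $r\pa_x$, and $\pa_tu=O(r^{-p-1})$ with $n$ such derivatives. Then $u=O_{n+1}(r^{-p})$.
\end{lemma}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conservation laws}
\label{SC}

\subsection{A charge for the 1-form wave operator}

Let $\mathcal S_t=\{t_*=t,\ r=r_+\}$, with area form $dA$.

\begin{lemma}
\label{LemmaHor}
For a suitable orientation in the first integral, the quantity
\[
  I(\omega)(t)=\int_{\mathcal S_t}\star d\omega+\int_{\mathcal S_t}\delta\omega\,dA
\]
is constant whenever $W\omega=0$. Moreover, $I(\omC)\neq0$.
\end{lemma}

\begin{proof}
Let $N$ be the Killing generator of the horizon with $Nt_*=1$. Evaluate $\delta d\omega+d\delta\omega=0$ on $N$, and integrate over the horizon between two spheres with respect to $dt_*\,dA$. By Stokes' theorem, the first term gives the change of $\int\star d\omega$. The second gives the change of $\int\delta\omega\,dA$, since the flow of $N$ preserves $dA$. Finally, $\delta\omC=0$ and $d\omC=-d\pa_t^\flat$, so $I(\omC)=\pm8\pi\bhm$ is the Komar integral.
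\end{proof}

\subsection{Mass, momentum and angular momentum}

Let $\Xi$ be the $7$-dimensional space spanned, in the coordinates $(\ft,x)$, by $\pa_\ft$, the $\pa_{x^i}$ and the rotations. Fix $\chi_1(r)$ equal to $0$ for $r\leq5\bhm_0$ and to $1$ for $r\geq6\bhm_0$. For $\xi\in\Xi$, set
\[
  T_\xi=\sfG K(\chi_1\xi^\flat).
\]
By \eqref{EqKAsy}, $T_\xi\in\cA^2$. We claim that
\begin{equation}
\label{EqOrth}
  \la R_0p,T_\xi\ra=0\qquad\text{for }p\in H^2_\beta,\ \beta>-1.
\end{equation}
For compactly supported $p$, this holds since $\sfG R_0$ is symmetric and $R_0K_0=0$. The general case follows by density.

Define the operator
\[
  J:=R_1+R_2\pa_t+2K_1B=L_1-2K_0B_1+L_2\pa_t
\]
and the charges $Q_\xi(h)=\la Jh,T_\xi\ra$. The second expression shows that $J\in r^{-1}\cD^1+r^{-2}\cD^0\pa_t$. Hence $Q=Q_0+Q_1\pa_t$, where $Q_0,Q_1\colon H^1_\beta\to\C^7$ are bounded for $\beta>0$ and continuous in $b$. Since $R_0+\pa_tJ=L-2K_0B$, \eqref{EqOrth} gives the conservation law
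\begin{equation}
\label{EqCons}
  \tau\wh Q_\xi(\sigma)u=\big\la\wh L(\sigma)u-2K_0\wh B(\sigma)u,T_\xi\big\ra,\qquad u\in H^2_\beta,\ \beta>0.
\end{equation}
Next, $RK=0$ implies $(R_1+R_2\pa_t)K=-R_0K_1$. Therefore,
\begin{equation}
\label{EqQGauge}
  Q_\xi(h)=\la R_1p-R_0K_1\omega,T_\xi\ra\qquad\text{if }h=p+K\omega,\quad\pa_tp=0,\quad Bh=0.
\end{equation}
In particular, \eqref{EqOrth} gives
\begin{equation}
\label{EqQZero}
  Q(Kd\sx^\mu)=0.
\end{equation}

The next lemma says that the charges detect changes of the Kerr parameters, and boosts.

\begin{lemma}
\label{LemmaNondeg}
Let $b=b_0$.
\begin{enumerate}
\item The pairing $\la R_1\dot g_{b_0}(\dot b),T_\xi\ra$ between $\dot b\in\R^4$ and the Killing fields $\xi$ is non-degenerate. It pairs $\dot\bhm$ only with $\pa_\ft$, and $\dot\bha$ only with rotations.
\item Let $\ell=\sum v_ix^i$, and suppose $\omega\in\ft\,d\ell-\ell\,d\ft+\cA^{-1+\eps}$ at $t_*=0$, where $0<\eps<1$. Then $-\la R_0K_1\omega,T_{\pa_{x^i}}\ra=8\pi\bhm v_i$ at $t_*=0$.
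\end{enumerate}
\end{lemma}

\begin{proof}
(1) By rotational equivariance, it suffices to compute two numbers. For Killing fields, $T_\xi=\sfG(d\chi_1\otimes_s\xi^\flat)$ has compact support. For stationary solutions $p$ of $Rp=0$ we have $R_1p=R(t_*p)$. By \eqref{EqOrth} and $R_1K_0=-R_0K_1$, the pairing is unchanged if we replace $t_*$ by $t_0$ or $\ft$, or add a stationary pure gauge term to $p$.

For the mass, take $p=-2r^{-1}dt_0^2$. Then $t_0p$ is a linearized Vaidya metric, $R(t_0p)=4r^{-2}dt_0^2$, and the pairing with $T_{\pa_\ft}$ is $-16\pi$.

For the angular momentum, take $p=4\bhm r^{-1}\sin^2\theta\,d\ft\,d\varphi$ and $\xi=\pa_\varphi$. The pairing is an average over $r$ of the flux of $R(\ft p)(\xi,\cdot)$ through $\{r=\text{const},\ 0\leq\ft\leq1\}$. Now $\xi$ is Killing for the metrics $g+s\ft p$, and so $2\Ric(\xi,\cdot)=\delta d\xi^\flat$ for each of them. By Stokes' theorem, the flux is the change from $\ft=0$ to $\ft=1$ of the linearized Komar integral $\int\star d\xi^\flat$. This change equals the linearized Komar integral of $p$, which is $\pm16\pi\bhm\neq0$.

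(2) At $t_*=0$ we have $\ft=r+O(\log r)$. Modulo $\cA^{-1+\eps}$, therefore,
\[
  K_1\omega\equiv(d\ft-dr)\otimes_s(r\,d\ell-\ell\,d\ft)\equiv-\ell\,d\ft^2+K_0\bigl(r\ell\,d\ft-\tfrac12r^2d\ell\bigr).
\]
By \eqref{EqOrth} and $R_0K_0=0$, we need to compute $\la R_0(\phi\,d\ft^2),T_{\pa_{x^i}}\ra$ for $\phi=\chi_1\ell$. Green's formula turns this into a limit of integrals over large spheres, to which only leading order terms contribute. We may thus replace $g$ by the Minkowski metric, and $T_{\pa_{x^i}}$ by its leading term $-\pa_{x^i}\bigl(\bhm r^{-1}(d\ft^2+dr^2)\bigr)$, which is trace-free and solves the flat linearized Einstein equation in $r>0$. On Minkowski space, $R(\phi\,d\ft^2)=\Delta\phi\,d\ft^2-\pa_j\pa_k\phi\,dx^jdx^k$, which has compact support in $x$. One integration by parts gives
\[
  \bhm\int r^{-1}(\Delta-\pa_r^2)\pa_{x^i}\phi\,dx=2\bhm\int r^{-2}\pa_r(\pa_{x^i}\phi)\,dx=8\pi\bhm v_i.\qedhere
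\]
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Mode analysis on the Schwarzschild spacetime}
\label{SMS}

In this section, $b=b_0$ and $\mu=1-2\bhm/r$. A \emph{mode} is a tensor $e^{-i\sigma t_*}u$ with $u$ conormal and $\Im\sigma\geq0$. All operators commute with rotations, so we may consider one spherical harmonic degree $l$ at a time.

\subsection{The master equations}

The following theorem is algebraic and involves no boundary conditions. Parts (1) and (2) are elementary; see \cite{Bl} for (2). Part (3) goes back to \cite{RW,Ze}. We use the form which is regular across the horizon, from \cite[\S II]{ST} and \cite[\S\S IV, V, VIII]{MP}.

\begin{thm}
\label{ThmRWZ}
For smooth fields of degree $l$, the functions $\Psi$ listed below satisfy
\begin{equation}
\label{EqMaster}
  (2\pa_{t_0}\pa_r+\pa_r\mu\pa_r-\mathcal V)\Psi=0
\end{equation}
in the coordinates $(t_0,r)$. In each case, $\mathcal V=l(l+1)r^{-2}+O(r^{-3})$ is a rational function which is smooth in $r>0$ and positive in $r\geq2\bhm$.
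\begin{enumerate}
\item For a scalar wave $u$, the function $ru$.
\item For a Maxwell field $F$ with $l\geq1$, the functions $r^2F(\pa_t,\pa_r)$ and $r^2(\star F)(\pa_t,\pa_r)$. For $l=0$, these two functions are constant. If both vanish, then $F=0$.
\item For a solution of $Rh=0$ with $l\geq2$, the Regge--Wheeler and Zerilli--Moncrief functions. Each is $r$ times a linear combination of the components of the $(r\pa_t)^i(r\pa_x)^jh$, with coefficients in $\cA^0$. If both vanish, then $h=K\omega$ with $\omega$ smooth.
\end{enumerate}
Moreover, every solution of $Rh=0$ with $l\leq1$ equals $\dot g_{b_0}(\dot b)+K\omega$ with $\omega$ smooth.
\end{thm}

\begin{lemma}
\label{LemmaODE}
Let $\Psi$ be a mode solving \eqref{EqMaster}. If $\sigma\neq0$, or if $\sigma=0$ and $\Psi=o(r^{l+1})$, then $\Psi=0$.
\end{lemma}

\begin{proof}
In $r>2\bhm$, write $\Psi=e^{-i\sigma t}\Phi(r_*)$ using the static time $t$ and the tortoise coordinate $r_*$. Then $-\Phi''+\mu\mathcal V\Phi=\sigma^2\Phi$. The function $e^{i\sigma r_*}\Phi$ is smooth at $r=2\bhm$, and $e^{-i\sigma r_*}\Phi$ is conormal at infinity.

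If $\Im\sigma>0$, then $\Phi$ decays exponentially at both ends. If $\sigma=0$, then $\Phi=O(r^{-l})$, since the indicial roots at infinity are $l+1$ and $-l$. In both cases, integration by parts gives $\int|\Phi'|^2+(\mu\mathcal V-\sigma^2)|\Phi|^2\,dr_*=0$, whence $\Phi=0$.

If $\sigma\in\R\setminus\{0\}$, then $\Phi=c_+e^{i\sigma r_*}+c'e^{-i\sigma r_*}+o(1)$ in $C^1$ as $r_*\to\infty$. The derivative of a bounded conormal function tends to $0$, by interpolation with a high derivative. Hence $c'=0$. As $r_*\to-\infty$, we have $\Phi\sim c_-e^{-i\sigma r_*}$. Constancy of $\Im(\bar\Phi\Phi')$ gives $|c_+|^2+|c_-|^2=0$, so $\Phi=0$.

Finally, $\Psi$ vanishes to infinite order at the regular singular point $r=2\bhm$ of its radial equation. It therefore vanishes in $r<2\bhm$ too.
\end{proof}

The growth of gauge potentials is controlled by the next lemma, in which all memberships refer to restrictions to $t_*=0$.

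\begin{lemma}
\label{LemmaPot}
Let $\omega$ be smooth and $h=K\omega$.
\begin{enumerate}
\item If $\nabla h$ is conormal, then so is $\omega$.
\item If $h\in\cA^\eps$ and $\nabla h\in\cA^{1+\eps}$, where $0<\eps<1$, then there is a constant antisymmetric matrix $E$ such that $\nabla\omega\in E+\cA^\eps$ and $\omega\in E_{\kappa\lambda}x^\kappa dx^\lambda+\cA^{-1+\eps}$, where $x^0=\ft$.
\end{enumerate}
\end{lemma}

\begin{proof}
The tensor $\nabla\nabla\omega$ is a linear combination of $\nabla h$ and $\mathrm{Riem}\cdot\omega$. The Christoffel symbols lie in $\cA^2$ and the curvature in $\cA^3$. Along $t_*=0$, we thus have, schematically,
\[
  \pa_x\omega=\cA^0\nabla\omega+\cA^2\omega,\qquad\pa_x(\nabla\omega)=\cA^2\nabla\omega+\cA^3\omega+\cA^0\nabla h.
\]
Gr\"onwall's inequality along rays gives polynomial bounds, and differentiating the system gives (1).

In case (2), let $n(r)=1+\sup_{|x|\leq r}|\nabla\omega|$. The first equation gives $|\omega|\lesssim rn(r)$. The second then gives $n(r)\lesssim1+\int_{r_0}^rs^{-2}n(s)\,ds$, so $n$ is bounded. Hence $\pa_x(\nabla\omega)\in\cA^{1+\eps}$, and $\nabla\omega$ tends to a constant $E$ at the stated rate. The symmetric part of $E$ is $\lim h=0$. One more integration gives the form of $\omega$.
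\end{proof}

\subsection{The 1-form wave operator}

\begin{prop}
\label{PropW}
The equation $W\omega=0$ has no non-trivial modes with $\sigma\neq0$. Its stationary solutions in $\cA^{-1+\eps}$, $\eps>0$, are linear combinations of $d\sx^0,\dots,d\sx^3$ and $\pa_t^\flat$. In particular, the decaying ones are multiples of $\omC$.
\end{prop}

\begin{proof}
In both cases, $\delta\omega$ is a scalar wave to which Lemma~\ref{LemmaODE} applies, so $\delta\omega=0$. Thus $F=d\omega$ is a Maxwell field. If $\sigma=0$, then $r^2F=o(r^2)$. By Lemma~\ref{LemmaODE} again, only the $l=0$ part of $F$ can be non-zero.

If $\sigma\neq0$, that part vanishes as well. Cartan's formula gives $\omega=du$ with $u=\tau^{-1}\omega(\pa_t)$. This is a scalar mode with $\Box u=0$, so $u=0$.

Let $\sigma=0$. The magnetic charge of the exact form $F$ vanishes, and we remove the electric charge by subtracting a multiple of $\pa_t^\flat$ from $\omega$. Then $d\omega=0$ and $\omega(\pa_t)$ is constant. After subtracting a multiple of $d\sx^0$, we have $\omega=du$ with $u$ stationary, $\Box u=0$ and $ru=o(r^3)$. Lemma~\ref{LemmaODE} removes the parts of $u$ with $l\geq2$. For $l=0,1$, the radial equation has the double indicial root $0$ at the horizon, so its smooth solution is unique up to a factor. Thus $u$ is a linear combination of $1,\sx^1,\sx^2,\sx^3$.
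\end{proof}

\subsection{The gauge-fixed Einstein operator}

\begin{prop}
\label{PropL}
The equation $Lh=0$ has no non-trivial modes with $\sigma\neq0$.
\end{prop}

\begin{proof}
By \eqref{EqComplex} and Proposition~\ref{PropW}, $Bh=0$, and hence $Rh=0$. Take $h$ of fixed degree. Theorem~\ref{ThmRWZ} and Lemma~\ref{LemmaODE} show that $h$ is a linearized Kerr metric plus a pure gauge term. Therefore $h=\tau^{-1}\pa_th=K\omega$ for some smooth $\omega$. The 1-form $\zeta=(\pa_t-\tau)\omega$ is Killing, and thus stationary. Replacing $\omega$ by $\omega+\tau^{-1}\zeta$, we arrange $\pa_t\omega=\tau\omega$. By Lemma~\ref{LemmaPot}(1), $\omega$ is a mode. Since $W\omega=2Bh=0$, it vanishes.
\end{proof}

At zero frequency, we only need to solve the overdetermined problem. Note that the tensors $Kd\sx^\mu$ are linearly independent, since no non-zero Killing 1-form is closed.

\begin{prop}
\label{PropZero}
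Let $h=t_*\nu_\mu Kd\sx^\mu+w$, where $\nu\in\C^4$ and $w\in\cA^\eps$, $0<\eps<1$. If
\[
  Lh=0,\qquad Bh=0,\qquad Q(h)=0,
\]
then $\nu=0$, and $w$ is a linear combination of the $Kd\sx^\mu$.
\end{prop}

\begin{proof}
The hypotheses are rotation invariant, so we may take $h$ of fixed degree $l$. We have $Rh=0$. If $l\geq2$, then $h$ is stationary and its master functions are $o(r)$, so they vanish. For every $l$, we thus have $h=\dot g_{b_0}(\dot b)+K\omega$ with $\omega$ smooth.

If $\xi$ is Killing, then $T_\xi$ has compact support, and $\omega$ does not contribute to \eqref{EqQGauge}. Lemma~\ref{LemmaNondeg}(1) gives $\dot b=0$.

Now Lemma~\ref{LemmaPot}(2) applies to $h=K\omega$. Subtracting a rotation from $\omega$, we may assume that $E$ is a boost. By \eqref{EqQGauge} and Lemma~\ref{LemmaNondeg}(2), $E=0$. So $\omega\in\cA^{-1+\eps}$ and $\pa_t\omega\in\cA^\eps$ at $t_*=0$.

The 1-form $\pa_t\omega-\nu_\mu d\sx^\mu$ is Killing, so $\pa_t\omega$ is stationary. Since $W\omega=2Bh=0$, Proposition~\ref{PropW} gives $\pa_t\omega=c\,\omC$. By Lemma~\ref{LemmaHor}, $cI(\omC)=\frac{d}{dt}I(\omega)=0$. Hence $\omega$ is stationary and $\nu=0$. Proposition~\ref{PropW}, applied to $\omega$, finishes the proof.
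\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The resolvent on slowly rotating Kerr spacetimes}
\label{SR}

We treat $L$ and $W$ together. To each we associate a map $U$ from $\C^n$ to stationary solutions, and an operator $A=A_0+A_1\pa_t$ with values in a Hilbert space $Z$:
\[
\begin{array}{llll}
  P=W\colon\quad&n=1,\quad Uc=c\,\omC,&A=0,&Z=\{0\};\\[2pt]
  P=L\colon&n=4,\quad Uc=c_\mu Kd\sx^\mu,\quad&Ah=(Bh,Q(h)),\quad&Z=H^0_0\oplus\C^7.
\end{array}
\]
Then $P_0U=0$, and $A_0U=0$ by \eqref{EqQZero}. By \eqref{EqStruct}, $P_1U$ and $P_2U$ take values in $\cA^3$; for $P=W$, this uses that $r\pa_r+1$ annihilates the leading term of $\omC$. The maps $A_0,A_1\colon H^1_\beta\to Z$ are bounded for $\beta>0$.

Choose a map $\Lambda$ with values in $\C^n$, given by integration against test tensors and continuous in $b$, such that $\Lambda U$ is the identity. For a tensor $w$ on $X$ and $\nu\in\C^n$, define
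\[
  \cP(\sigma)(w,\nu)=\Bigl(\wh P(\sigma)w+(P_1+\tau P_2)U\nu,\ \ \wh A(\sigma)w+A_1U\nu,\ \ \Lambda w\Bigr).
\]
For $\sigma\neq0$, every $u$ can be written uniquely as
\begin{equation}
\label{EqSplit}
  u=w+\tau^{-1}U\nu,\quad\Lambda w=0;\qquad\text{then}\quad\cP(\sigma)(w,\nu)=\bigl(\wh P(\sigma)u,\wh A(\sigma)u,0\bigr).
\end{equation}
For $\sigma=0$, the first two components of $\cP(0)(w,\nu)$ are $P$ and $A$ applied to $t_*U\nu+w$.

\begin{prop}
\label{PropR}
For all $b$ in a neighborhood of $b_0$, all $s\geq3$ and all $\beta\in(0,1)$, the following holds in $0\leq\Im\sigma\leq C_0$.
\begin{enumerate}
\item For $|\sigma|\leq1$ and $w\in H^s_\beta$,
\begin{equation}
\label{EqMain}
  \|w\|_{s,\beta}+|\nu|\lesssim\|\cP(\sigma)(w,\nu)\|_{H^{s-1}_{\beta+2}\oplus Z\oplus\C^n}.
\end{equation}
\item For $\sigma\neq0$, the operator $\wh P(\sigma)$ is invertible. Its inverse maps both $H^s_{\beta+1}$ and $H^{s-1}_{\beta+2}$ to $H^s_\beta$, with locally uniform bounds. Moreover,
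\begin{alignat}{2}
\label{EqHigh}
  |\wh P(\sigma)^{-1}f|_{s,\beta}&\lesssim|f|_{s,\beta+1},&&|\sigma|\geq\tfrac12,\\
\label{EqCrude}
  \|\wh P(\sigma)^{-1}f\|_{4,\beta}&\lesssim|\sigma|^{-3}\|f\|_{3,\beta+2},\qquad&&0<|\sigma|\leq1.
\end{alignat}
\end{enumerate}
\end{prop}

\begin{proof}
\pfstep{Injectivity implies the estimate.} Suppose $\cP$ is injective on $H^s_\beta\oplus\C^n$ at $(b',\sigma')$. We claim that \eqref{EqMain} holds uniformly near $(b',\sigma')$. If not, there are $(b_j,\sigma_j)\to(b',\sigma')$ and $(w_j,\nu_j)$ of norm $1$ whose images tend to $0$. A weak limit of a subsequence lies in the kernel at $(b',\sigma')$, so it is $0$. Then $\nu_j\to0$, and $w_j\to0$ in $H^{s-1}_{\beta-1}$. This contradicts Theorem~\ref{ThmFred}(1).

\pfstep{Injectivity.} By Theorem~\ref{ThmFred}(4), the kernel of $\cP(\sigma)$ is independent of $s,\beta$, and its elements are conormal. Let $b=b_0$. For $\sigma\neq0$, the kernel is trivial by \eqref{EqSplit} and Propositions~\ref{PropW} and~\ref{PropL}. For $\sigma=0$ and $P=L$, it is trivial by Proposition~\ref{PropZero} and the condition $\Lambda w=0$. For $\sigma=0$ and $P=W$, Lemma~\ref{LemmaHor} applied to $t_*\nu\omC+w$ gives $\nu=0$, and then Proposition~\ref{PropW} gives $w=0$.

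Fix $(s,\beta)=(3,\frac12)$, and choose $C_1>1$ so that Theorem~\ref{ThmFred}(2) applies for $|\Re\sigma|\geq C_1$. By the first step and compactness, $\cP(\sigma)$ is injective for $|\Re\sigma|\leq C_1$ and all $b$ in a neighborhood of $b_0$. For such $b$, the first step gives (1) for every $s$ and $\beta$.

\pfstep{Invertibility.} Let $\sigma\neq0$, $|\Re\sigma|\leq C_1$, and $\wh P(\sigma)u=0$. If $P=W$, then \eqref{EqSplit} gives $u=0$. If $P=L$, it follows from this and \eqref{EqComplex} that $\wh B(\sigma)u=0$. Then $\wh Q(\sigma)u=0$ by \eqref{EqCons}, and \eqref{EqSplit} again gives $u=0$. So $\wh P(\sigma)$ is invertible by Theorem~\ref{ThmFred}(3). As in the first step, we may now drop the error term in Theorem~\ref{ThmFred}(1) for $\sigma\neq0$. This gives \eqref{EqHigh} and the mapping properties, the one on $H^{s-1}_{\beta+2}$ by density.

\pfstep{The bound \eqref{EqCrude}.} For $P=W$, \eqref{EqSplit} and \eqref{EqMain} give $\|\wh W(\sigma)^{-1}f\|_{s,\beta}\lesssim|\sigma|^{-1}\|f\|_{s-1,\beta+2}$. For $P=L$, let $u=\wh L(\sigma)^{-1}f$ with $\|f\|_{3,\beta+2}=1$. Then $\wh B(\sigma)u=\wh W(\sigma)^{-1}\wh B(\sigma)f$ is $O(|\sigma|^{-1})$ in $H^3_\beta$, and $\wh Q(\sigma)u=O(|\sigma|^{-2})$ by \eqref{EqCons}. Now apply \eqref{EqSplit} and \eqref{EqMain}.
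\end{proof}

We can now put $\dot g=\dot g_b(0,\dot\bha)$ into the harmonic gauge. We have $B\dot g\in\cA^3$. For $P=W$ and $\sigma\neq0$, solve $\cP(\sigma)(w,\nu)=(-2B\dot g,0,0)$, and take a weak limit as $\sigma\to0$ using \eqref{EqMain}. The limit $(\dot\omega,\kappa)$ is unique, hence linear in $\dot\bha$. By Theorem~\ref{ThmFred}(4), $\dot\omega\in\cA^p$ for all $p<1$. We set
\begin{equation}
\label{EqKerrGauged}
  \dot g'_b(0,\dot\bha)=\dot g+K(\dot\omega+\kappa t_*\omC),\qquad\text{where}\quad W_0\dot\omega+\kappa W_1\omC=-2B\dot g.
\end{equation}
This tensor is annihilated by $B$ and by $R$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Decay estimates}
\label{SD}

Fix $b$ as in Proposition~\ref{PropR} and $\alpha\in(0,1)$. We work in the coordinates $(t_*,x)$, and write
\[
  D=t_*\pa_t,\qquad S=\sigma\pa_\sigma,\qquad m_\gamma=\la t_*\ra^{-1}(\la t_*\ra+r)^{-\gamma}.
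\]
We say that $f\in\cF^N$ if
\[
  \int_\R\la t_*\ra^{1+2\gamma}\|D^k\pa_t^jf\|^2_{N-k-j,\beta+2}\,dt_*<\infty
\]
for all $k\leq N-2$, $k+j\leq N$, and all $\beta,\gamma>0$ with $\beta+\gamma<\alpha$. This holds, for instance, if the derivatives in question are $O(r^{-2}m_\gamma)$ for all $\gamma<\alpha$. It also holds if $f=O_N(r^{-3-\alpha})$ is supported in $\Omega$, since $|t_*|\sim r$ there.

\begin{prop}
\label{PropD}
Let $P=L$ or $W$, and $N\geq4$. Let $H$ be smooth on $M$ and vanish for $\ft\leq0$, and put $f=PH$. Assume:
\begin{enumerate}
\item $f\in\cF^N$, and the coordinate derivatives of $f$ of order at most $2$ lie in $\cF^4$;
\item $\wh A(\sigma)\wh P(\sigma)^{-1}\hat f(\sigma)=\hat z(\sigma)$ for real $\sigma\neq0$, where $\int\la t_*\ra^{1+2\gamma}\|D^kz\|_Z^2\,dt_*<\infty$ for $k\leq N-2$ and $\gamma<\alpha$.
\end{enumerate}
Then $H=Uc(t_*)+\tilde H$, where for all $\gamma<\alpha$ and $j\geq1$,
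\[
  |c^{(j)}(t_*)|\lesssim\la t_*\ra^{-\gamma-\min(j,N-3)},\qquad|\tilde H|+|\pa_{t_*,x}\tilde H|\lesssim m_\gamma.
\]
\end{prop}

\begin{proof}
Throughout, $\beta,\gamma>0$ and $\beta+\gamma<\alpha$. The functions $\hat f$ and $\hat z$ are continuous with values in $H^N_{\beta+2}$ and $Z$. For $k\geq1$, $S^k\hat f$ is the Fourier transform of $(-\pa_tt_*)^kf$, which has integral zero, and likewise for $z$. Since $|e^{i\sigma t_*}-1|\lesssim|\sigma t_*|^\gamma$, we get
\begin{equation}
\label{EqDData}
  \|S^k\hat f\|_{N-k,\beta+2}+\|S^k\hat z\|_Z\lesssim|\sigma|^\gamma,\qquad1\leq k\leq N-2.
\end{equation}
For real $\sigma\neq0$, let $u=\wh P(\sigma)^{-1}\hat f\in H^{N+1}_\beta$. The operator $\pa_\sigma\wh P$ maps $H^{s+1}_\beta$ to $H^s_{\beta+1}$. By the resolvent identity and Proposition~\ref{PropR}(2), the derivatives $\pa_\sigma^ku$, $k\leq N-2$, exist weakly in $H^{N+1-k}_\beta$. Split $u$ as in \eqref{EqSplit}, so that
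\begin{equation}
\label{EqDSys}
  \cP(\sigma)(w,\nu)=(\hat f,\hat z,0).
\end{equation}

\pfstep{Regularity at low frequencies.} For $0<|\sigma|\leq1$, \eqref{EqMain} gives $\|w\|_{N+1,\beta}+|\nu|\lesssim1$. We claim that
\begin{equation}
\label{EqDCon}
  \|S^kw\|_{N+1-k,\beta}+|S^k\nu|\lesssim|\sigma|^\gamma,\qquad1\leq k\leq N-2.
\end{equation}
We argue by induction on $k$, for all $\beta,\gamma$ at once. Apply $S^k$ to \eqref{EqDSys}, and use \eqref{EqMain} with $s=N+1-k\geq3$ together with \eqref{EqDData}. The terms in which a derivative falls on $\cP$ are $O(|\sigma|)$ in the required norm, except for the terms $\tau P_1S^jw$ with $j<k$. For these, put $\beta'=\beta+\gamma<\alpha$. We have two bounds:
\[
  \|\tau P_1S^jw\|_{N-k,\beta'+1}\lesssim|\sigma|,\qquad\|\tau P_1S^jw\|_{N-k,\beta'+2}\lesssim1.
\]
The first follows from $P_1\in r^{-1}\cD^1$ and the inductive hypothesis. For the second, use the first component of \eqref{EqDSys} to write
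\[
  \tau P_1S^jw=(S-1)^j\bigl(\hat f-P_0w-\tau^2P_2w-(P_1+\tau P_2)U\nu\bigr).
\]
H\"older's inequality now gives $\|\tau P_1S^jw\|_{N-k,\beta+2}\lesssim|\sigma|^\gamma$, which proves \eqref{EqDCon}.

By \eqref{EqDCon} with $k=1$, the limits of $(w,\nu)$ as $\sigma\to0\pm$ exist. Both solve \eqref{EqDSys} at $\sigma=0$, so they agree.

\pfstep{Decay of the low frequency part.} Fix an even $\psi\in C_c^\infty((-1,1))$ equal to $1$ on $[-\frac12,\frac12]$. Let $F$ be $\nu$, or $w$ with values in $H^3_\beta$. We have shown that $\pa_\sigma^k\bigl(\psi(F-F(0))\bigr)=O(|\sigma|^{\gamma-k})$ for $k\leq N-2$. The dyadic piece $|\sigma|\sim\lambda$ of this function contributes $O(\lambda^{1+\gamma+j}\la\lambda t_*\ra^{-(N-2)})$ to the $j$-th derivative of its inverse Fourier transform. Summing over $\lambda\leq1$, we obtain
\begin{equation}
\label{EqDLow}
  \|\pa_t^j(\psi F)^\vee(t_*)\|\lesssim\la t_*\ra^{-1-\gamma-\min(j,N-4)}.
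\end{equation}

\pfstep{Decay of the high frequency part.} Differentiating $\wh P(\sigma)u=\hat f$ and using \eqref{EqHigh} gives
\[
  \sum_{k\leq2}|\pa_\sigma^ku|_{5-k,\beta}\lesssim\sum_{k\leq2}|S^k\hat f|_{5-k,\beta+1},\qquad|\sigma|\geq\tfrac12.
\]
The right hand side lies in $\la\sigma\ra^{-1}L^2\subset L^1$ by assumption (1). Here we use $\|f\|_{l+1,\beta+1}\lesssim\|f\|_{l,\beta+2}+\|\pa_xf\|_{l,\beta+2}$. Thus $((1-\psi)u)^\vee$ is $O(\la t_*\ra^{-2})$ in $H^3_\beta$, and its time derivative is $O(\la t_*\ra^{-2})$ in $H^2_\beta$.

Define
\[
  c(t_*)=\int_{-\infty}^{t_*}(\psi\nu)^\vee\,dt,\qquad\tilde H=\bigl(\psi w+(1-\psi)u\bigr)^\vee.
\]
By \eqref{EqDLow}, $c$ satisfies the stated bounds. Sobolev embedding gives $|\tilde H|+|\pa\tilde H|\lesssim\la t_*\ra^{-1-\gamma}r^{-\beta}$. Taking $(\beta,\gamma)$ close to $(0,\alpha)$ and to $(\alpha,0)$ gives the stated bound for $\tilde H$.

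\pfstep{Identification with $H$.} We claim that
\begin{equation}
\label{EqDRep}
  \pa_t^3H=\bigl(\tau^3\wh P(\sigma)^{-1}\hat f\bigr)^\vee.
\end{equation}
Suppose first that $f$ has compact support. The integral $\frac1{2\pi}\int_{\Im\sigma=C_0}e^{-i\sigma t_*}\wh P(\sigma)^{-1}\hat f\,d\sigma$ solves the same equation as $H$ and lies in $e^{C_0\ft}H^2(M)$. By the choice of $C_0$, it vanishes for $\ft\leq0$, so it equals $H$. After applying $\pa_t^3$, we can shift the contour to the real axis by \eqref{EqHigh} and \eqref{EqCrude}; the integrand is holomorphic by the resolvent identity. This gives \eqref{EqDRep}.

In general, approximate $f$ in $L^2(\R;H^3_{\beta+2})$ by $\psi(t_*/j)\psi(r/j)f$. By finite speed of propagation, the corresponding forward solutions agree with $H$ on any given compact set for large $j$. The right hand sides of \eqref{EqDRep} converge as distributions by \eqref{EqHigh} and \eqref{EqCrude}. This proves the claim.

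Thus $H-Uc-\tilde H$ is a polynomial in $t_*$. It tends to $0$ as $t_*\to-\infty$ for fixed $x$, so it vanishes.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of linear stability}
\label{SPf}

Two solutions of \eqref{EqIEin} with the same initial data differ by a Lie derivative of $g$. It therefore suffices to prove part (2) of Theorem~\ref{ThmI}. Fix a cutoff $\chi=\chi(\ft/r)$ which is $0$ for $\ft\leq r/8$ and $1$ for $\ft\geq r/4$. Since $y\geq r$, we have $\chi=1$ in $t_*\geq0$.

\subsection{Decay up to a drift}
\label{SsPf1}

We begin with the usual reduction to a wave equation. At $\Sigma_0$, let $h$ have tangential part $-\dot\gamma$, with $h(\pa_\ft,\cdot)=0$. The datum $\dot k$ and the condition $Bh=0$ at $\Sigma_0$ determine $\pa_th$ as an element of $\cD^0\dot k+r^{-1}\cD^1\dot\gamma$. Solve $Lh=0$ with these Cauchy data. The constraints imply $\pa_tBh=0$ at $\Sigma_0$. Since $WBh=0$, we get $Bh=0$ and $Rh=0$. Lemma~\ref{LemmaWedge} gives $h=O_8(r^{-1-\alpha})$.

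\pfstep{Choice of $\dot\bha$.} Let $\dot g=\dot g_b(0,\dot\bha)$. The tensor
\[
  f_0=R\bigl(\chi(h-\dot g)\bigr)=[R,\chi](h-\dot g)=O_7(r^{-3-\alpha})
\]
is supported in $\Omega$ and satisfies $Bf_0=0$. We claim that for a suitable $\dot\bha$,
\begin{equation}
\label{EqPfCharge}
  \int_\R\la f_0,T_\xi\ra\,dt_*=0\qquad\text{for all }\xi\in\Xi.
\end{equation}
The integral converges absolutely. It vanishes, by $Bf_0=0$, if we replace $\chi_1\xi^\flat$ in the definition of $T_\xi$ by $\psi(r/\lambda)\chi_1\xi^\flat$. If $\xi$ is one of the four translations, the term in which $K$ falls on $\psi(r/\lambda)$ is $O(\lambda^{-3-\alpha}\lambda^{-1}\lambda^4)=o(1)$. So \eqref{EqPfCharge} holds for translations, whatever $\dot\bha$ is.

For rotations, note that
\[
  \int R(\chi\dot g)\,dt_*=R_1\dot g+R_0p,\qquad p=\dot g\int(\chi-\mathbf 1_{t_*>0})\,dt_*\in\cA^1.
\]
By \eqref{EqOrth}, the contribution of $\dot g$ to \eqref{EqPfCharge} is $-\la R_1\dot g,T_\xi\ra$. By Lemma~\ref{LemmaNondeg}(1) and continuity, this pairing of $\dot\bha$ with rotations is non-degenerate for $b$ near $b_0$. This determines $\dot\bha$.

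\pfstep{The forcing problem.} Let $\varrho(t_*)$ be smooth, equal to $0$ for $t_*\leq0$ and to $t_*$ for $t_*\geq1$. In the notation of \eqref{EqKerrGauged}, put
\[
  H=\chi(h-\dot g)-K(\chi\dot\omega+\kappa\varrho\,\omC).
\]
Then $H=h-\dot g'_b(0,\dot\bha)$ for $t_*\geq1$. Using \eqref{EqKerrGauged}, we compute
\begin{align*}
  \Upsilon:=BH&=[B,\chi](h-\dot g)-\tfrac12[W,\chi]\dot\omega-\tfrac\kappa2\bigl((\varrho'-\chi)W_1\omC+\varrho''W_2\omC\bigr),\\
  f:=LH&=f_0+2K\Upsilon.
\end{align*}
The two commutator terms are supported in $\Omega$ and are $O_8(r^{-2-\alpha})$. The last term of $\Upsilon$ is supported in $-y\leq t_*\leq1$. It is $O(r^{-3})$, and its image under $K$ is $O(r^{-3}\la t_*\ra^{-1})$, with all derivatives along $D$, $\pa_t$ and $r\pa_x$. Hence $f\in\cF^7$, and assumption (1) of Proposition~\ref{PropD} holds with $N=7$.

To verify assumption (2), set $z=(\Upsilon,q)$, where
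\[
  q_\xi(t_*)=\int_{-\infty}^{t_*}\la f-2K_0\Upsilon,T_\xi\ra\,dt=\int_{-\infty}^{t_*}\la f_0,T_\xi\ra\,dt+2\la K_1\Upsilon,T_\xi\ra.
\]
By \eqref{EqPfCharge}, $z=0$ for $t_*\geq1$. For $t_*\sim-\lambda$ with $\lambda$ large, $f_0$ and $\Upsilon$ are supported in $r\gtrsim\lambda$. The bounds above show that $\|D^kz\|_Z$, $k\leq5$, has root mean square $O(\lambda^{-1-\alpha})$ there. So $z$ has the required decay.

Let $u=\wh L(\sigma)^{-1}\hat f$ for real $\sigma\neq0$. Since $Bf=W\Upsilon$, the difference $\wh B(\sigma)u-\hat\Upsilon\in H^3_\beta$ lies in the kernel of $\wh W(\sigma)$, and so vanishes. Then \eqref{EqCons} gives $\wh Q(\sigma)u=\hat q$. Thus $\wh A(\sigma)u=\hat z$.

Proposition~\ref{PropD} now yields, for $t_*\geq1$ and all $\gamma<\alpha$,
\begin{equation}
\label{EqPfDrift}
\begin{gathered}
  h=\dot g'_b(0,\dot\bha)+\bigl(c_\mu^\infty+\tilde c_\mu(t_*)\bigr)Kd\sx^\mu+O(m_\gamma),\\
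  |\tilde c^{(j)}(t_*)|\lesssim\la t_*\ra^{-\gamma-\min(j,4)}\quad(j\geq0),
\end{gathered}
\end{equation}
where $c^\infty=\lim_{t_*\to\infty}c(t_*)$ and $\tilde c=c-c^\infty$.

\subsection{Removing the drift}
\label{SsPf2}

We construct a 1-form $\omega$ with $W\omega=0$ and $\omega|_{\Sigma_0}=0$ whose symmetric gradient cancels the $\tilde c$ term in \eqref{EqPfDrift}. The first condition ensures that $h-K\omega$ is in the harmonic gauge. The second ensures that it has the same data $(\dot\gamma,\dot k)$ as $h$.

Extend $\tilde c$ from $[1,\infty)$ to a smooth \emph{odd} function on $\R$. Put $v=\ft+y=t_*+2y$ and
\[
  \phi=\frac1{2y}\int_{t_*}^v\tilde c(s)\,ds=\int_0^1\tilde c(t_*+2sy)\,ds.
\]
Then $\phi=0$ at $\ft=0$. As a function of $(\ft,y)$, $\phi$ solves the flat radial wave equation $\phi_{\ft\ft}=\phi_{yy}+2y^{-1}\phi_y$.

\pfstep{Estimates for $\phi$.} Use the coordinates $(t_*,y)$, and let $\pa\phi$ stand for $\pa_t\phi$ or $\pa_y\phi$. We claim that in $\ft\geq0$,
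\begin{equation}
\label{EqPfPhi}
  |D^k(y\pa_y)^l\pa_t^j\pa\phi|\lesssim r^{(k+l-4)_+}m_\gamma\qquad\text{if }k\leq2\text{ or }t_*\leq y.
\end{equation}
Where $|t_*|\leq y$, we have $v\sim r$ and $|\phi|\lesssim r^{-\gamma}$. The claim follows there by differentiating
\[
  \pa_t\phi=\frac{\tilde c(v)-\tilde c(t_*)}{2y},\qquad\pa_y\phi=\frac{\tilde c(v)-\phi}{y}
\]
and using \eqref{EqPfDrift} and $r^{-1}\la t_*\ra^{-\gamma}\lesssim m_\gamma$.

Where $t_*\geq y$, we have $v\sim t_*$. Here $\pa\phi$ is a multiple of $\Phi_p=\int_0^1s^p\tilde c'(t_*+2sy)\,ds$ with $p=0$ or $1$, which gives the case $l=0$. Since $y\pa_y\Phi_p=\tilde c'(v)-(p+1)\Phi_p$, the remaining terms have the form $t_*^{k'}y^i\tilde c^{(1+k'+i+j)}(v)$ with $k'\leq k\leq2$ and $i\leq l-1$. They are bounded by $t_*^{-1-\gamma}y^{(k'+i-3)_+}$. This proves \eqref{EqPfPhi}.

\pfstep{The error term.} For large $r$, and in the coordinates $(\ft,y)$, the wave operator acts on $\phi$ as
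\[
  \Box\phi=-g^{\ft\ft}\phi_{\ft\ft}+\frac{\Delta_b(\pa_ry)^2\phi_{yy}+\pa_r(\Delta_b\pa_ry)\phi_y}{r^2+|\bha|^2\cos^2\theta}.
\]
The coefficients of $-\phi_{\ft\ft}$ and $\phi_{yy}$ both lie in $1+2\bhm/r+\cA^2$. The coefficient of $\phi_y$ lies in $2y^{-1}+\cA^{2-\eps}$ for all $\eps>0$. Eliminating $\phi_{yy}$ by the flat equation, we see that
\[
  e:=W(\phi_\mu d\sx^\mu)=(\Box\phi_\mu)\,d\sx^\mu-2\nabla_{\nabla\phi_\mu}d\sx^\mu
\]
is a linear combination of $\pa\phi$ and $\pa_t\pa\phi$ with coefficients in $\cA^{2-\eps}$. Since $\gamma<\alpha$ is arbitrary, $r^2e$ satisfies \eqref{EqPfPhi} as well, with $r\pa_x$ in place of $y\pa_y$.

\pfstep{Solving away the error.} Let $\omega_1$ solve $W\omega_1=-e$ with vanishing Cauchy data at $\Sigma_0$. By \eqref{EqPfPhi}, $e=O_n(r^{-3-\gamma+(n-4)})$ for $n=4,5,6$. By Lemma~\ref{LemmaWedge}, $[W,\chi]\omega_1$ obeys the same bounds. Thus in both terms of
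\[
  W(\chi\omega_1)=-\chi e+[W,\chi]\omega_1,
\]
each weighted derivative beyond the fourth costs at most a factor of $r$. This tensor and its coordinate derivatives of order at most $2$ therefore lie in $\cF^4$. Proposition~\ref{PropD}, with $P=W$, $N=4$ and $z=0$, gives in $t_*\geq1$
\[
  \omega_1=c_1(t_*)\omC+\tilde\omega,\qquad|c_1'|\lesssim t_*^{-1-\gamma},\qquad|\tilde\omega|+|\pa\tilde\omega|\lesssim m_\gamma.
\]

Set $\omega=\phi_\mu d\sx^\mu+\omega_1$. Then $W\omega=0$ and $\omega|_{\Sigma_0}=0$. Since the $d\sx^\mu$ are closed and coclosed, only derivatives of $\phi$ enter $I(\omega)$, and
\[
  I(\omega)=c_1(t_*)I(\omC)+O(t_*^{-1-\gamma}).
\]
Lemma~\ref{LemmaHor} therefore gives $c_1=c_1^\infty+O(t_*^{-1-\gamma})$ for a constant $c_1^\infty$. Recalling that $K\omC=Kd\sx^0\in\cA^2$ and $\omC\in\cA^1$, and using $r^{-1}t_*^{-1-\gamma}\lesssim m_\gamma$, we obtain
\[
  K\omega=\phi_\mu Kd\sx^\mu+c_1^\infty Kd\sx^0+O(m_\gamma),\qquad t_*\geq1.
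\]
Finally, $|\phi-\tilde c(t_*)|\lesssim rt_*^{-1-\gamma}$ for $t_*\geq1$, so $(\phi_\mu-\tilde c_\mu)Kd\sx^\mu=O(m_\gamma)$. Subtracting from \eqref{EqPfDrift}, we conclude that
\[
  h-K\omega=\dot g'_b(0,\dot\bha)+\cL_Vg+O(m_\gamma),\qquad V\in\operatorname{span}\{\nabla\sx^0,\dots,\nabla\sx^3\},
\]
in $t_*\geq1$, for every $\gamma<\alpha$. This proves Theorem~\ref{ThmI}.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
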